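# Collapse schemes for the seeds of cosmic structure that need no tuning of the collapse time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the collapse approach to the origin of cosmic structure, each inflaton mode jumps to an inhomogeneous state at a conformal time $\eta_k^c$. The schemes studied by De Unánue and Sudarsky, and in later fits to data, give the standard spectrum when $k\eta_k^c$ is constant. Departures from this law have been examined for a few parametrized families. Here we treat arbitrary laws. For a broad class of regular schemes, we prove that the spectrum is independent of the collapse time precisely when the post-collapse expectation values have, up to a constant factor, the full covariance of the vacuum Wigner function. For every other regular scheme, a continuous law must have constant $k\eta_k^c$. We realize the exceptional scheme as a quantum operation obeying the Born rule. A version that makes no reference to the state or the expansion rate stays within 9% of scale invariance for every law. We end with a lower bound on the distortion caused by a drifting collapse time in the Newtonian and Wigner schemes, and a sharp, scheme-independent energy inequality. The latter requires $k|\eta_k^c|\lesssim215$ when long modes collapse first.

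## I. Introduction

Observations of the cosmic microwave background (CMB) have established that the primordial curvature spectrum is nearly scale invariant, with amplitude close to $2\times10^{-9}$ [1]. Inflation relates this spectrum to the quantum uncertainties of a homogeneous and isotropic vacuum. How those uncertainties turn into actual inhomogeneities is still debated.

Perez, Sahlmann and Sudarsky [2] proposed that each inflaton mode undergoes a spontaneous collapse, after which its expectation value sources a classical metric. A prediction then needs two inputs: a *scheme*, which gives the statistics of the post-collapse state, and a *law* for the collapse times. Two schemes, now called independent and Newtonian, appear in [2]. De Unánue and Sudarsky [3] added the Wigner scheme, which places the expectation values on the major axis of the vacuum Wigner function. They suggested that constant $k\eta_k^c$ is the only simple way to obtain a flat spectrum in any scheme. They also tested numerically the linear departure
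$$k|\eta_k^c|=A+Bx,\qquad x=kR_D, \tag{1}$$
where $R_D$ is the comoving radius of the last scattering surface.

Later work included the acoustic physics and WMAP data [4], quasi-de Sitter backgrounds [5], Planck data [6,7] and repeated collapses [8]. The fits use (1) or the variant $A+B/k$. The independent scheme was found to be nearly insensitive to these departures [4,7], although it is not so for collapses near horizon crossing. The time scale of the collapse was left unrestricted by the data in [4]. Continuous collapse models face a related question about the choice of collapse rate [9].

Our aim is to answer the question of [3] without choosing a parametrization. We obtain the following.

- A classification of the regular schemes whose spectrum does not depend on the collapse time. It proves the suggestion of [3], with exactly one family of exceptions (Theorem 1).
- A Born-rule realization of that family, and a fixed quantum operation that passes the 10% flatness test of [3] for every law (Theorem 2).
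- A lower bound on the distortion in the Newtonian and Wigner schemes, optimal in its dependence on the drift rate (Theorem 3).
- A sharp energy inequality. It shows that the values preferred in [3], and those adopted in [6], lie outside the validity of the calculation (Theorem 4).

Several ingredients are known. Linear evolution transports the Wigner function classically [10]. Gaussian measurement operators are standard [11], and related measurements have recently been used in stochastic inflation [12]. The inversion of the Sachs–Wolfe formula is studied in [13], and the damping of sinusoidal features by projection in [14]. Limiting excited states by their energy is an idea from [15]. To our knowledge, the four theorems are new.

Section II sets up the formalism, and Section III contains the classification and the new schemes. Section IV derives the two limits on collapse times. Section V discusses the results and their scope.

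## II. The Formalism

We keep the setting of [2,3], with $\hbar=1$. The inflaton is $\phi_0+\delta\phi$, the scale factor is $a=-1/(H\eta)$, and the Newtonian potential obeys
$$\nabla^2\Psi=4\pi G\phi_0'\langle\delta\hat\phi'\rangle .$$
We expand $y=a\delta\phi$ and $\pi=a\delta\phi'$ in a box of side $L$. Each independent Hermitian Fourier component is an oscillator, which we describe by
$$\hat q=2\sqrt{k/L^3}\;\hat y_k^{R,I},\qquad \hat p=2\hat\pi_k^{R,I}/\sqrt{kL^3},\qquad[\hat q,\hat p]=2i .$$
Put $z=-k\eta>0$ and $s=1/z$; our $z$ has the opposite sign to that of [3]. With $\hat b$ annihilating the Bunch–Davies vacuum,
$$\hat q=(i-s)e^{iz}\hat b+\text{h.c.},\qquad \hat p=e^{iz}\hat b+\text{h.c.}$$
The vacuum Wigner function is therefore the centered Gaussian with covariance
$$\Sigma=\begin{pmatrix}1+s^2&-s\\-s&1\end{pmatrix},\qquad\det\Sigma=1. \tag{2}$$

The late-time potential is sourced by $\hat Q=\lim_{z\to0}\hat p=\hat b+\hat b^\dagger$. At any earlier time,
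$$\hat Q=e\cdot(\hat q,\hat p),\qquad e=(-\sin z,\ \cos z-s\sin z),\qquad e^T\Sigma e=1. \tag{3}$$

Each oscillator collapses once, independently of the others, and the same rule applies to the $R$ and $I$ components. Just after a collapse at $z$, the vector $(\langle\hat q\rangle,\langle\hat p\rangle)$ is random, with mean zero and covariance $M(z)$. Denoting ensemble averages by a bar, the function $C$ of [3] is
$$C(z)=\overline{\langle\hat Q\rangle^2}=e^TMe. \tag{4}$$
For a law $z_k=k|\eta_k^c|$ we write $C(k)=C(z_k)$. If the collapse time is random, $C(k)$ is the average of $C(z_k)$.

The curvature spectrum is $\mathcal P=C\mathcal P_0$, where $\mathcal P_0=H^4/(4\pi^2\dot\phi_0^2)$ is the standard result. Omitting late-time physics, as in [3], the angular spectrum is
$$\mathcal D_l=2l(l+1)\int_0^\infty C(k)\,j_l^2(x)\,\frac{dx}{x},\qquad l\ge1, \tag{5}$$
normalized so that $C=1$ gives $\mathcal D_l=1$.

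To isolate the oscillating part of $C$, define
$$w=(1+is)\langle\hat p\rangle+i\langle\hat q\rangle=2e^{-iz}\langle\hat b\rangle^* .$$
Then $\langle\hat Q\rangle=\mathrm{Re}(we^{iz})$, and so
$$C=m+\mathrm{Re}(re^{2iz}),\qquad m=\tfrac12\overline{|w|^2},\qquad r=\tfrac12\overline{w^2}. \tag{6}$$
The operators $\hat p$ and $\hat q+s\hat p$ have unit vacuum covariance matrix. Hence $M=c\Sigma$ is equivalent to $m=c$, $r=0$.

The independent scheme has $M=\mathrm{diag}(1+s^2,1)$, and the Newtonian scheme has $M=\mathrm{diag}(0,1)$. The Wigner scheme keeps only the larger eigenvalue of $\Sigma$; its overall normalization is immaterial. The corresponding eigenvector is $(\cos\gamma,-\sin\gamma)$, with $\gamma=\frac12\arctan2z$. Using $s=\cot\gamma-\tan\gamma$, one finds $w=\xi e^{-i\gamma}$, with $\xi$ real and of unit variance. This gives:

| Scheme | $m$ | $r$ | $C$ |
|---|---|---|---|
| Independent | $1+s^2$ | $is-s^2$ | $1+2s^2\sin^2z-s\sin2z$ |
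| Newtonian | $(1+s^2)/2$ | $(1+is)^2/2$ | $(\cos z-s\sin z)^2$ |
| Wigner | $1/2$ | $e^{-2i\gamma}/2$ | $\cos^2(z-\gamma)$ |

Two entries differ from [3]. The Newtonian expression printed there equals $2-C$. The Wigner function printed there has four times the vacuum momentum variance, which changes its major axis. Theorem 1 applies to that version of the Wigner scheme as well.

We call a scheme **regular** if:

1. $m$ and $r$ are real analytic for $z>0$, and their $n$th derivatives are $O(z^{-n})$ as $z\to\infty$;
2. for each constant $c$, each of $m-c$ and $r$ either vanishes identically or is asymptotic to a nonzero multiple of some power $z^{-j}$, $j\ge0$.

It suffices that $M$ be real analytic in $s=aH/k$ on $[0,\infty)$, as it is for all the schemes above. Regularity excludes rules built to cancel the phase $e^{2iz}$. Some such condition is needed, since a sharp measurement of $\hat Q$ itself always gives $C=1$.

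## III. Collapse with the Full Wigner Covariance

### A. Classification

The Wigner scheme discards the minor axis of the Wigner function. If both axes are kept, so that $M=c\Sigma$, then (3) and (4) give $C=c$ at once. This argument uses only linear evolution. It therefore holds on any background and to all orders in slow roll. We now show that there is no other regular solution.

**Theorem 1.** *For a regular scheme and a constant $c$, the following are equivalent.*

*(a) $M(z)=c\Sigma(z)$ for all $z$.*

*(b) $C(k)=c$ for every law, deterministic or random.*

*(c) $C(k)=c$ on some interval of $k$ on which $z_k$ is continuous and not constant.*

*(d) For some law (1) with $A>0$ and $0<B<1$, the difference $\mathcal D_l-c$ decreases faster than every power of $l$.*

*The threshold in (d) is sharp. For every $A>0$ and $B\ge1$ there is a regular scheme violating (a) with $\mathcal D_l=1$ for all $l\ge1$.*

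*Proof.* We have seen that (a) implies (b), and (b) implies both (c) and (d).

Assume (c). Then $C(z)=c$ on an interval of $z$, and hence everywhere by analyticity. Thus $m-c=-\mathrm{Re}(re^{2iz})$. If $r\not\equiv0$, regularity makes the right side take both signs at arbitrarily large $z$. The left side is either identically zero or eventually of one sign. So $r\equiv0$ and $m\equiv c$, which is (a).

Assume (d). The addition theorem for spherical Bessel functions gives
$$x\,j_l^2(x)=\int_0^1P_l(1-2t^2)\sin(2xt)\,dt. \tag{7}$$
Let $\chi$ be smooth, zero for $x\le1$ and one for $x\ge2$. Let $h$ be the odd function which for $x>0$ equals $\chi(x)[C(A+Bx)-c]/x^2$. Set
$$F(t)=\int_0^\infty h(x)\sin(2xt)\,dx .$$
By (7), the integral $\int_0^1P_l(1-2t^2)F(t)\,dt$ differs from $(\mathcal D_l-c)/[2l(l+1)]$ only by an integral over $x\le2$. That integral is factorially small, because $|j_l(x)|\le x^l/(2l+1)!!$.

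The integrable function $F(t)/t$ of $\mu=1-2t^2$ therefore has rapidly decreasing Legendre coefficients. It follows that $F(t)=t\,G(1-2t^2)$, with $G$ smooth on $[-1,1]$. Both sides are odd in $t$, so $F$ is smooth on $(-1,1)$.

Now use (6) to write
$$h=h_0+h_+e^{2iBx}+h_-e^{-2iBx}.$$
For $x>0$ the coefficients are $h_0=\chi(m-c)/x^2$ and $h_+=h_-^*=\chi re^{2iA}/(2x^2)$. For $x<0$ they are defined by $h_0(-x)=-h_0(x)$ and $h_\pm(-x)=-h_\mp(x)$. Each is smooth, with $n$th derivative $O(|x|^{-2-n})$.

Integration by parts shows that $\tilde h_j(t)=\int h_je^{-2ixt}dx$ is smooth away from $t=0$, and decreases rapidly at infinity together with all its derivatives. Moreover,
$$-2iF(t)=\tilde h_0(t)+\tilde h_+(t-B)+\tilde h_-(t+B).$$
The points $0$ and $\pm B$ are distinct and lie in $(-1,1)$, where $F$ is smooth. So each $\tilde h_j$ is also smooth at the origin, and is a Schwartz function. The same is then true of $h_j$. Thus $m-c$ and $r$ decrease faster than every power of $z$, and regularity gives (a).

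For the last claim take $w=\sqrt2\,\xi e^{-iA-i\pi/4}$, so that $m=1$ and $r=-ie^{-2iA}$. The law (1) gives $C=1+\sin2Bx$. For $0\le t\le1\le B$ we have $\int_0^\infty\sin(2xt)\sin(2Bx)\,dx/x^2=\pi t$. By (7),
$$\mathcal D_l-1=2\pi l(l+1)\int_0^1tP_l(1-2t^2)\,dt=0 .\qquad\blacksquare$$

The threshold has a geometric meaning. The oscillation of $C$ marks the spatial correlation function at separation $2BR_D$. This fits inside the last scattering sphere only if $B<1$.

The equivalence (a)–(d) extends to regular schemes in power-law inflation. There the mode functions again depend only on $z$, and (6) holds with $w=2e^{-iz}\langle\hat b\rangle^*$. A tilt $0<n_s\le1$ multiplies $h$ by $|x|^{n_s-1}$, which preserves every estimate in the proof.

### B. Realization by a quantum operation

The schemes of [2,3] prescribe the outcome statistics directly in terms of the pre-collapse state. We can instead obtain (a) from a linear quantum operation. For $\alpha\in\mathbb R^2$ define
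$$K_\alpha=\sqrt{\frac{2}{9\pi}}\;3^{-\hat N_\alpha},\qquad \hat N_\alpha=\frac{(\hat q-\alpha_1)^2+(\hat p-\alpha_2)^2-2}{4}. \tag{8}$$
The operator $4\pi K_\alpha^2$ is a displaced thermal density matrix with covariance $\frac54I$. Hence $\int K_\alpha^2\,d^2\alpha=1$. The collapse sends $\psi$ to $K_\alpha\psi/\|K_\alpha\psi\|$, with Born probability density $\|K_\alpha\psi\|^2$.

Let $\psi$ be a centered pure Gaussian state with covariance $\Sigma$. The overlap formula for Wigner functions shows that $\alpha$ is Gaussian with covariance $\Sigma+\frac54I$.

The family (8) is covariant under rotations of phase space, so we may take $\Sigma=\mathrm{diag}(\lambda,1/\lambda)$. Then $\hat q+i\lambda\hat p$ annihilates $\psi$. Conjugation by $K_\alpha$ multiplies the lowering operator of $\hat N_\alpha$ by $3$ and its raising operator by $1/3$. Therefore $K_\alpha\psi$ is annihilated by
$$\frac{5+4\lambda}{3}(\hat q-\alpha_1)+i\,\frac{4+5\lambda}{3}(\hat p-\alpha_2)+\alpha_1+i\lambda\alpha_2 .$$
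Taking the expectation value gives $\langle\hat q\rangle=\alpha_1(2+4\lambda)/(5+4\lambda)$. The formula for $\langle\hat p\rangle$ is the same, with $\alpha_2$ and $1/\lambda$. Consequently
$$M=(I+2\Sigma)^2(5I+4\Sigma)^{-1}=\Sigma+(I-\Sigma)(5I+4\Sigma)^{-1}. \tag{9}$$

**Theorem 2.** *(i) If (8) is built from the quadratures of $\hat b$, then $C=1$ for every law, on any background.*

*(ii) If (8) is built from $\hat q$ and $\hat p$, it contains neither $H$, nor $\eta$, nor the state. On the de Sitter background it gives, for every law,*
$$\frac{24}{25}\le C(k)\le\frac87 . \tag{10}$$

*Proof.* In case (i) the vacuum covariance is $I$, so (9) gives $M=I$. This is condition (a) with $c=1$.

In case (ii), equations (3), (4) and (9) express $C-1$ as a convex combination of the values of
$$f(\lambda)=\frac{1-\lambda}{\lambda(5+4\lambda)}$$
at the two eigenvalues of $\Sigma$. The lower bound follows from
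$$f(\lambda)+\frac1{25}=\frac{(2\lambda-5)^2}{25\lambda(5+4\lambda)}\ge0 .$$

For $z\ge\sqrt2$ we have $\mathrm{tr}\,\Sigma\le5/2$, so both eigenvalues are at least $1/2$. The function $f$ decreases on $(0,1]$ and is negative beyond. Thus $C-1\le f(1/2)=1/7$.

For $z\le\sqrt2$, substitute $\Sigma+\Sigma^{-1}=(2+s^2)I$ in (9) to obtain
$$C-1=\frac{(9+4s^2)|e|^2-9}{81+20s^2}.$$
Since $\sum_l(2l+1)j_l^2=1$, we have $|e|^2=z^2[j_0^2(z)+j_1^2(z)]\le z^2$. Hence
$$C-1\le\frac{z^2(9z^2-5)}{81z^2+20}=\frac17+\frac{(z^2-2)(63z^2+10)}{7(81z^2+20)}\le\frac17 .$$
Averaging over random collapse times preserves both bounds. $\blacksquare$

By (10), $C$ stays within a fraction $2/23\simeq8.7\%$ of the constant $184/175$. Every angular auto-spectrum is a positive average of $C$. Its ratio to the standard prediction therefore also obeys (10), whatever the transfer function.

The flatness test of [3] asks that the standard deviation of $\mathcal D_l$ over multipoles be less than $0.1$ times its mean. For numbers in an interval $[u,v]$, this ratio is at most $(v-u)/(2\sqrt{uv})$. For (10) that is less than $0.088$, so the test is passed by every law and for every range of multipoles.

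## IV. Comparing with Observations

### A. Drift of the collapse time

Projection onto the sky smooths oscillations, so one might hope to hide a drifting $z_k$ in the earlier schemes. We now limit how well this can be done.

At large $l$, with $\kappa=l/R_D$ fixed, (5) takes the standard flat-sky form (see, e.g., [14])
$$\mathcal D(\kappa)=\int_1^\infty\frac{C(k=\kappa t)\,dt}{t^2\sqrt{t^2-1}}. \tag{11}$$
Suppose that $C$ is bounded and that $|\mathcal D(\kappa)/c-1|\le\delta$ for all $\kappa\ge k_1$, with $c>0$. In the variables $u=k^{-2}$ and $v=\kappa^{-2}$, equation (11) is an Abel transform:
$$2\sqrt v\,\mathcal D=\int_0^v\frac{C\,du}{\sqrt{v-u}} .$$
Multiplying by $(U-v)^{-1/2}$ and integrating over $v$ gives
$$\int_0^U\Big(\frac Cc-1\Big)du=\frac2\pi\int_0^U\sqrt{\frac{v}{U-v}}\Big(\frac{\mathcal D}c-1\Big)dv .$$

Take $k_2>k_1$, and subtract this identity at $U_2=k_2^{-2}$ from the same identity at $U_1=k_1^{-2}$. The resulting kernel is positive on $(U_2,U_1)$, negative on $(0,U_2)$, and has integral $U_1-U_2$. Its absolute integral is thus
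$$\frac4\pi\int_{U_2}^{U_1}\sqrt{\frac v{U_1-v}}\,dv-(U_1-U_2)\le\frac8\pi\sqrt{U_1(U_1-U_2)} .$$
The mean $C_{\rm band}$ of $C$ over $[k_1,k_2]$, with measure $du$, therefore satisfies
$$\Big|\frac{C_{\rm band}}{c}-1\Big|\le\frac{8\delta}{\pi\sqrt{1-k_1^2/k_2^2}} . \tag{12}$$
This inequality holds for any scheme and any law.

**Theorem 3.** *Consider the Newtonian or Wigner scheme of Section II. Suppose $z_k$ differs by at least $6$ between the ends of an interval $J$, on which $|dz_k/d\ln k|\le\omega$. Then, for every $c>0$, the spectrum (11) obeys*
$$\delta\equiv\sup_{\kappa\ge\min J}\Big|\frac{\mathcal D(\kappa)}c-1\Big|\ \ge\ \frac{7\pi}{36\sqrt{4+3\omega}} . \tag{13}$$
*The power $\omega^{-1/2}$ cannot be improved.*

*Proof.* In the Wigner scheme, $C=\cos^2\vartheta$ with $\vartheta=z-\gamma$. In the Newtonian scheme, $C=(1+s^2)\cos^2\vartheta$ with $\vartheta=z+\arctan s$. In both cases $0\le d\vartheta/dz\le1$, and $\vartheta-z$ varies by less than $\pi/2$.

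Within distance $1/3$ in $z$ of a point where $\cos^2\vartheta=1$, we therefore have $C\ge8/9$. Within the same distance of a zero of $\cos\vartheta$, we have $C\le1/9$. For the Newtonian scheme this last statement uses two facts: the zeros lie at $z>\pi$, and for $z\ge1$ the derivative of $\cos z-s\sin z$ has modulus at most $\sqrt{1-s^2+s^4}\le1$.

Remove a length $1/3$ from each end of the interval between the endpoint values of $z_k$. What remains is longer than $3\pi/2$, so it contains a point of each kind. Each is attained at some $k_0\in J$, and the band $|\ln(k/k_0)|\le1/(3\omega)$ lies in $J$. On one band $C\ge8/9$, and on the other $C\le1/9$.

For these bands,
$$\big(1-k_1^2/k_2^2\big)^{-1}=\big(1-e^{-4/(3\omega)}\big)^{-1}\le1+\tfrac34\omega .$$
With $W=(8/\pi)\sqrt{1+3\omega/4}$, inequality (12) gives $c(1-\delta W)\le1/9$ and $c(1+\delta W)\ge8/9$. Hence $\delta W\ge7/9$, which is (13).

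For optimality take $z_k=A+\omega\ln(k/k_0)$ for $k\ge k_0$. Uniformly on this range, $C=\frac12+\frac12\cos(2z_k+\text{const})+O(1/A)$. As $A\to\infty$, the relative amplitude of the oscillation in (11) tends to
$$\left|\frac{\sqrt\pi\,\Gamma(1-i\omega)}{2\,\Gamma(\frac32-i\omega)}\right|=\sqrt{\frac{\pi\omega\coth\pi\omega}{1+4\omega^2}} .$$
At large $\omega$ this is about $0.89\,\omega^{-1/2}$, while (13) gives about $0.35\,\omega^{-1/2}$. $\blacksquare$

For the linear law with $0<B\ll1$, choose $J$ by $2\pi-6\le Bx\le2\pi$, so that $\omega=2\pi$. Then (13) gives $\delta>12\%$, whatever the value of $A$.

### B. How early the collapse can occur

The regime $B\ge1$ escapes Theorem 1(d), and it contains the best values found in [3]. It requires collapses far inside the horizon, and these cost energy.

Let $\delta\rho$ be the spatial and ensemble average of $\langle\hat\pi^2+(\nabla\hat y)^2\rangle/(2a^4)$, minus its vacuum value. Let $E_{\rm kin}=\dot\phi_0^2/2$. The background equation $\dot H=-8\pi GE_{\rm kin}$ neglects $\delta\rho$, so the calculation needs at least $\delta\rho<E_{\rm kin}$.

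**Theorem 4.** *At time $\eta$, let $Z$ be the set of values $z=k|\eta|$ of the modes that have already collapsed. For arbitrary post-collapse states,*
$$\frac{\delta\rho}{E_{\rm kin}}\ \ge\ \int_Z\left[\frac{z^3\,\mathcal P(z/|\eta|)}{|e(z)|^2}-z\,\mathcal P_0\right]dz, \tag{14}$$
*where $\mathcal P$ is the final curvature spectrum. For any given $\mathcal P$, $Z$ and $\eta$, equality can be attained.*

*Proof.* Each oscillator contributes $k\langle\hat q^2+\hat p^2\rangle/(4a^4L^3)$ to the energy density, and there is one oscillator per wave vector. Using (2) and $k/a=Hz$,
$$\delta\rho=\frac{H^4}{8\pi^2}\int_Zz^3\Big[\overline{\langle\hat q^2+\hat p^2\rangle}-2-s^2\Big]dz .$$
The uncertainty relation gives $\langle\hat q^2+\hat p^2\rangle\ge2+\langle\hat q\rangle^2+\langle\hat p\rangle^2$.

After the collapse $\langle\hat Q\rangle$ is conserved. Applying the Cauchy–Schwarz inequality to (3) gives $\langle\hat q\rangle^2+\langle\hat p\rangle^2\ge\langle\hat Q\rangle^2/|e|^2$. The bracket is therefore at least $C/|e|^2-s^2$. Since $H^4/(8\pi^2E_{\rm kin})=\mathcal P_0$, this is (14).

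Equality holds if, at time $\eta$, each collapsed oscillator has unit covariance matrix and is displaced along $e$. Evolving such states backward gives the required post-collapse states. $\blacksquare$

Suppose that longer modes collapse first, as they do under (1) and under the law of [6]. When mode $k$ collapses, $Z=(0,z_k]$. Let $\mathcal P_{\rm av}$ be the mean of $\mathcal P$ with weight $z^3/|e|^2$. For $z_k\gg1$ this mean is dominated by the last e-fold below $k$.

From $|e|^2\le1+s+s^2$ we get $|e|^{-2}\ge1-s-s^2$, and so
$$\frac{\delta\rho}{E_{\rm kin}}\ge\mathcal P_{\rm av}\Big(\frac{z_k^4}4-\frac{z_k^3}3-\frac{z_k^2}2\Big)-\mathcal P_0\frac{z_k^2}2 . \tag{15}$$

On CMB scales $\mathcal P_{\rm av}\simeq2\times10^{-9}$ [1]. The last term is negligible for $\mathcal P_0\le10^{-7}$, that is, unless the collapse suppresses the standard spectrum by more than a factor of fifty. The right side of (15) then exceeds one for $z_k\ge215$. We conclude that
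$$k|\eta_k^c|\lesssim(4/\mathcal P_{\rm av})^{1/4}\simeq2.1\times10^2, \tag{16}$$
independently of the energy scale of inflation.

Applied to (1) at $x=1500$, this gives $A\lesssim215$ and $B<0.15$. The best values in [3] are $(A,B)=(10,1)$, $(1000,1)$ and $(0.01,10)$. Each has $\delta\rho/E_{\rm kin}>10^3$ on that scale. The Planck analysis in [6] adopts $|A|\simeq657$ and $800$. Up to slow-roll corrections, these give ratios of at least about $90$ and $200$.

## V. Discussion

The need for constant $k\eta_k^c$ comes from a mismatch between the covariance of the collapse and that of the vacuum. Among regular schemes, it disappears exactly when the two are proportional. The idea of [3], that the collapse should follow the Wigner correlations, thus removes the tuning once both axes of the Wigner function are kept. The Born rule is no obstacle to this. Even an operation that knows nothing about the background comes within 9% of scale invariance.

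For the Newtonian and Wigner schemes the situation is more restrictive than the numerical study in [3] indicated. A small linear drift eventually distorts the angular spectrum by more than 12%. A drift large enough to move the oscillation off the sky violates the energy condition. That condition also supplies a limit on the time of collapse which the spectral fits had left open.

These results have a definite scope. They concern linear perturbations with one collapse per mode. Theorem 1(d) and Theorem 3 omit the acoustic transfer function and use arbitrarily high multipoles, and Theorem 3 also uses the flat-sky limit. We have made no fit to data. The bound (16) marks where the slow-roll calculation ceases to be consistent; it does not exclude a different theory with strong backreaction.

Finally, the operation (8) acts mode by mode and leaves finite quantum uncertainties, so it is still a phenomenological scheme. For any covariant mechanism that reduces to a regular single-collapse scheme, Theorem 1 gives a simple test. If its collapse times follow a continuous law, an exactly standard spectrum requires either constant $k\eta_k^c$ or the full Wigner covariance.
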